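\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}[1]{\mathbb{P}^{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Curves and rank 0 instanton sheaves on Fano threefolds}
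\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every curve on a smooth Fano threefold deforms, through effective cycles, to a sum of rational curves. For every Fano threefold of Picard rank one and every $d\ge1$, we deduce that the Chow variety of curves of degree $d$ is connected, and that so is the projective moduli space of semistable sheaves which contains the rank 0 instanton sheaves of degree $d$. The main tool is a bend and break theorem valid in any genus: on a polarized threefold, a complete $d$-dimensional family of curves of degree $d$ has a member with a component inside a hyperplane of a given general net.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Instanton bundles on Fano threefolds of Picard rank one were introduced by Kuznetsov \cite{K} and Faenzi \cite{F}, who extended the classical theory on $\p3$. Comaschi and Jardim \cite{CJ} then studied their non locally free counterparts. They showed that a rank 2 instanton sheaf $E$ which is not locally free is the kernel of an epimorphism from an instanton bundle onto a \emph{rank 0 instanton sheaf}, that is, a pure 1-dimensional sheaf which has no cohomology after a prescribed twist. They also proved the connectedness of one moduli space of rank 2 sheaves on the quadric threefold.

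Connectedness is a natural property to ask of these moduli spaces, since they are in general far from irreducible. In rank 0 the relevant space is the moduli space $\calt_X(d)$ of semistable sheaves having the Hilbert polynomial of a rank 0 instanton sheaf of degree $d$. For $X=\p3$ and $d\le4$, Jardim, Maican and Tikhomirov \cite{JMT} listed its components and showed that it is connected. This was the key step in their proof that the moduli spaces of rank 2 instanton sheaves of charge at most 4 are connected. No such list is available for large $d$, because every curve of degree $d$ supports a rank 0 instanton sheaf. One has to be able to deform an arbitrary curve.

On $\p3$ and on the quadric this can be done with a group action, but most Fano threefolds have finitely many automorphisms. Mori's bend and break \cite{Ko} needs many deformations with fixed domain, and these need not exist when the genus is large. Tian and Zong \cite{TZ} proved that every curve on a rationally connected variety is rationally equivalent to a linear combination of rational curves, but their coefficients may be negative.

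In this paper we prove that \emph{every curve on a smooth Fano threefold, of any Picard rank, deforms through effective cycles to a sum of rational curves}, see Theorem \ref{thm:rational}. If $X$ has Picard rank one, we show that \emph{the Chow variety of curves of degree $d$ and the moduli space $\calt_X(d)$ are connected for all $d\ge1$}, see Theorems \ref{thm:chow} and \ref{thm:sheaves}. No generality assumption is made on $X$. For instance, any curve on any smooth quartic threefold deforms to a sum of lines.

The main difficulty arises in index one. A curve of anticanonical degree $d$ is only guaranteed to move in a family of dimension $d$, whereas $d+1$ incidence conditions are needed to force a component of it into an anticanonical surface. We gain the missing condition by letting the surface vary in a net, see Theorem \ref{thm:net}. If no component ever fell into a surface of the net, Newton's identities would determine the ratios of three intersection numbers, and these ratios violate the Hodge index theorem. Intersection theory was used to bound complete families of smooth curves by Chang and Ran \cite{CR}, and of rational curves by DeLand \cite{DL}. Here there is no assumption on the genus or on the singularities.

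The paper is organized as follows. Section \ref{sec:background} fixes the notation. Section \ref{sec:families} contains the results on complete families of curves, which we combine in Section \ref{sec:rational} with the theorem of Bogomolov and Mumford on K3 surfaces. In Section \ref{sec:chow} we pass from rational curves to lines, relying on the description of rational curves on general Fano threefolds in \cite{BJ}. Section \ref{sec:sheaves} lifts these deformations from cycles to sheaves. We do not settle the connectedness of the moduli spaces of rank 2 instanton sheaves; Remark \ref{rem:rank2} explains what is missing.

\section{Background and notation}\label{sec:background}

We work over $\C$. A \emph{rational curve} is an integral curve of geometric genus zero.

\subsection{Fano threefolds}\label{sec:fano}

Fano threefolds are always smooth. If $X$ has Picard rank one, we denote by $H$ the ample generator of $\Pic(X)$ and write $-K_X=i_XH$, where $i_X$ is the index. Degrees are then computed with respect to $H$, and a \emph{line} is a rational curve of degree one. We have $X=\p3$ if $i_X=4$, and $X$ is a quadric if $i_X=3$. Those of index 2 are denoted by $V_k$, where $k=H^3\in\{1,\dots,5\}$.

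The anticanonical bundle of a Fano threefold $X$ is very ample, except in the following cases, see \cite{IP} and \cite[Section 2]{BLRT}:
\begin{itemize}
\item[(a)] $X$ is a double cover of $\p3$ branched along a smooth sextic, or of a smooth quadric branched along a smooth quartic section;
\item[(b)] $X=V_1$;
\item[(c)] $X$ is a double cover of $\p1\times\p2$ branched along a smooth divisor of type $(2,4)$, or the blow-up of $V_1$ or $V_2$ along a smooth intersection of two members of $|H|$;
\item[(d)] $X$ is the product of $\p1$ with a del Pezzo surface of degree 1 or 2.
\end{itemize}
In case (a) the double cover is the anticanonical map.

\subsection{Cycles}

A \emph{cycle} is an effective 1-cycle on a smooth projective threefold $X$. It is \emph{integral} if it consists of one integral curve with multiplicity one. Cycles are parametrized by the Chow variety $\Chow(X)$, whose connected components are projective, see \cite[I.3]{Ko}. The non integral cycles form a closed subset.

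\begin{definition}
Two cycles are \emph{connected} if they lie in the same connected component of $\Chow(X)$. An integral curve \emph{breaks} if it is connected to a non integral cycle.
\end{definition}

This equivalence relation is compatible with sums of cycles.

\begin{lemma}\label{lem:dim}
Every integral curve $C\subset X$ lies in a closed irreducible subvariety of $\Chow(X)$ of dimension at least $-K_X\cdot C$. The general member of this subvariety is integral.
\end{lemma}

\begin{proof}
Regard the normalization of $C$ as a stable map of genus $g$. The space of stable maps has dimension at least $-K_X\cdot C+(\dim X-3)(1-g)=-K_X\cdot C$ at this point. Nearby maps have smooth domain and are birational onto their images, so they are determined by their image cycles.
\end{proof}

\subsection{Curves on surfaces}

\begin{lemma}\label{lem:surfaces}
Let $S$ be a K3 surface, a weak del Pezzo surface, or a smooth rational surface on which $|-K_S|$ is a base point free pencil. Then every nonzero effective divisor on $S$ is linearly equivalent to a sum of rational curves.
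\end{lemma}

\begin{proof}
For K3 surfaces this is the theorem of Bogomolov and Mumford, see \cite[Theorem 1.1]{LL}. In the other cases we use induction on the degree with respect to an ample divisor, so it is enough to consider an integral non rational curve $C$. We have $h^0(K_S+C)=p_a(C)>0$. Hence either $C\sim(K_S+C)+(-K_S)$ is equivalent to a non integral divisor, or $C\sim-K_S$. The system $|-K_S|$ has a singular member, since a general pencil in it defines an elliptic surface of Euler number 12. Such a member is non integral or rational.
\end{proof}

If $S\to X$ is a morphism, linearly equivalent effective divisors on $S$ push forward to connected cycles.

\section{Complete families of curves}\label{sec:families}

In this section $X$ is any smooth projective threefold. We begin with an elementary criterion, which suffices when there is a parameter to spare.

\begin{lemma}\label{lem:pencil}
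Let $S\subset X$ be a smooth surface with a fibration $S\to\p1$ whose general fibre $\Gamma$ has positive intersection with every nonzero effective divisor on $X$. Let $Z\subset\Chow(X)$ be closed and irreducible, and let $m$ be the intersection number of its members with $S$. If $\dim Z>m$, then some member of $Z$ has a component contained in $S$.
\end{lemma}

\begin{proof}
Otherwise, intersecting with $S$ and projecting to $\p1$ defines a morphism from the normalization of $Z$ to $\Sym^m\p1=\p m$. This morphism contracts a curve. The union of the corresponding cycles contains a surface, and it meets only finitely many fibres of $S\to\p1$. That surface is disjoint from $\Gamma$, a contradiction.
\end{proof}

The next result deals with the borderline case, and it does not need a fibration.

\begin{theorem}\label{thm:net}
Let $A$ be an ample and globally generated line bundle on $X$. Let $Z\subset\Chow(X)$ be a closed irreducible family of cycles of $A$-degree $d$ whose general member is integral, and let $B\simeq\p2$ be a general net in $|A|$. If $\dim Z\ge d$, then some member of $Z$ has a component contained in a member of $B$.
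\end{theorem}

The rest of the section is devoted to the proof. We replace $Z$ by a resolution of a $d$-dimensional subvariety containing an integral cycle. Let $\calc\subset Z\times X$ be the universal cycle, which is an irreducible variety. We use rational cohomology, graded by complex codimension, and we set
$$ a:=\pr_{Z*}(A^2\cdot[\calc]),\qquad b:=\pr_{Z*}(A^3\cdot[\calc]). $$
These classes have degree 1 and 2. The class $a$ is a positive multiple of the pullback of the hyperplane class of a Chow embedding, so it is nef and $\int_Za^d>0$. For a polynomial $P$ in $a$ and $b$ we define
$$ \langle P\rangle:=\int_ZP\cdot\exp(a-b/2),\qquad f_j:=\langle a^j\rangle\quad(j=0,1,2). $$

\emph{Assume from now on that no member of $Z$ has a component in a member of $B$.} Let $h$ be the hyperplane class of $B$, and consider the Cartier divisor
$$ \cald:=\{(z,x,S)\in\calc\times B\mid x\in S\}, $$
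whose class is $A+h$. By assumption $\cald$ is finite of degree $d$ over $Z\times B$, so all its components dominate $Z\times B$. The general member of $Z$ avoids the finite base locus of the net, and away from this locus $\cald\to\calc$ is a $\p1$-bundle. Hence $\cald$ is irreducible and generically reduced.

Let $\rho:Y\to Z\times B$ be the normalization of $Z\times B$ in a Galois closure of the function field of $\cald$, and let $G$ be the Galois group. We obtain $d$ morphisms $\xi_1,\dots,\xi_d:Y\to X$, permuted transitively by $G$, whose graphs add up to the pullback of $\cald$. The classes $x_i:=\xi_i^*A$ are nef. Cohomological computations on $Y$ are performed on a resolution.

\begin{lemma}\label{lem:newton}
Setting $w:=d-a/2+b/3$, we have
\begin{equation}\label{eq:newton}
\prod_{i=1}^d(1+x_i)=\rho^*\big(\exp(a-b/2)\cdot\exp(hw)\big).
\end{equation}
Moreover, $f_1=4d\,f_0$ and $f_2=(16d^2+8d)f_0$.
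\end{lemma}

\begin{proof}
Since $\cald$ is finite over $Z\times B$, its preimage has the expected dimension. The pullback of $[\cald]$ is therefore the sum of the classes of the graphs, and
$$ \sum_ix_i^k=\rho^*\pr_{Z\times B*}\big(A^k(A+h)\cdot[\calc\times B]\big). $$
For $k=1,2,3$ these power sums are $a+dh$, $b+ah$ and $bh$. For $k\ge4$ they vanish, because $A^4=0$. Newton's identity
$$ \prod_i(1+x_i)=\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\sum_ix_i^k\Big) $$
now gives \eqref{eq:newton}.

The left hand side of \eqref{eq:newton} vanishes in degrees $d+1$ and $d+2$, and $\rho^*$ is injective. Taking the coefficients of $h$ and of $h^2$ respectively, we find
$$ \langle w\rangle=0,\qquad\langle w^2\rangle=0. $$
The homogeneous components $E_j$ of $\exp(a-b/2)$ satisfy $jE_j=aE_{j-1}-bE_{j-2}$. Thus $\langle bP\rangle=\langle aP\rangle-(d-k)\langle P\rangle$ whenever $P$ is homogeneous of degree $k$, and so
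$$ \langle b\rangle=f_1-df_0,\qquad\langle ab\rangle=f_2-(d-1)f_1,\qquad\langle b^2\rangle=f_2-(2d-3)f_1+d(d-2)f_0. $$
Expanding $6w=6d-3a+2b$ and its square, we obtain
$$ 6\langle w\rangle=4df_0-f_1,\qquad36\langle w^2\rangle=f_2-8df_1+(16d^2-8d)f_0. $$
The two relations follow.
\end{proof}

\begin{lemma}\label{lem:positive}
We have $f_0>0$ and $f_1^2\ge f_0f_2$.
\end{lemma}

\begin{proof}
Let $e_j$ denote the elementary symmetric functions of the $x_i$. Since $h^3=0$, equation \eqref{eq:newton} yields
\begin{equation}\label{eq:fj}
\deg(\rho)\,f_j=\int_Ye_{d-j}\,a^j\,h^2.
\end{equation}

Let $J$ be the set of exponents $(\alpha_1,\dots,\alpha_d,\beta)$ such that $\int_Yx_1^{\alpha_1}\cdots x_d^{\alpha_d}h^\beta>0$. For nef divisors on an irreducible projective variety such a set is M-convex, by \cite[Theorems 2.25 and 4.6]{BH}. In particular, it contains every lattice point of its convex hull. Now
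$$ \int_Y(x_1+\dots+x_d)^dh^2=\deg(\rho)\int_Za^d>0, $$
so $J$ has an element with $\beta=2$. The set $J$ is $G$-invariant, and by transitivity the average of this element over $G$ is $(1,\dots,1,2)$. Hence $(1,\dots,1,2)\in J$, which means that $f_0>0$.

For the second claim, let $\eta$ be the hyperplane class of an auxiliary $\p2$. On $Y\times\p2$, which has dimension $d+4$, consider the product of $d+2$ nef classes
$$ \Omega:=h^2\prod_{i=1}^d(x_i+\eta). $$
By \eqref{eq:fj} we have $\Omega\cdot a^j\eta^{2-j}=\deg(\rho)f_j$ for $j=0,1,2$. The claim is then the Hodge index inequality $(\Omega\cdot a\eta)^2\ge(\Omega\cdot\eta^2)(\Omega\cdot a^2)$ for nef classes, see \cite[Section 1.6]{L}.
\end{proof}

The inequality just proved is a split case of the log-concavity of Chern numbers of positive vector bundles, due to Ross and Toma \cite{RT}.

Lemma \ref{lem:newton} gives $f_0f_2-f_1^2=8d\,f_0^2$, which contradicts Lemma \ref{lem:positive}. Theorem \ref{thm:net} is thus established.

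\section{Deforming curves to rational curves}\label{sec:rational}

We now apply these results to Fano threefolds.

\begin{theorem}\label{thm:rational}
Every cycle on a smooth Fano threefold $X$ is connected to a sum of rational curves.
\end{theorem}

By induction on the anticanonical degree, it is enough to check the following property:
\begin{itemize}
\item[$(*)$] every integral curve $C\subset X$ either breaks or is connected to a rational curve.
\end{itemize}

\subsection{Anticanonical nets}

\begin{lemma}\label{lem:k3}
Assume that $-K_X$ is very ample, or that $X$ is as in case {\rm(a)}. Then every member of a general net in $|-K_X|$ has at worst singularities of type $A_n$, and its minimal resolution is a K3 surface.
\end{lemma}

\begin{proof}
Let $U\subset\p N$ be smooth, nondegenerate and not covered by lines. The variety of pairs $(x,\Pi)$, with $\Pi$ a hyperplane tangent to $U$ at $x$, is smooth and irreducible of dimension $N-1$. Its projection to the dual projective space is generically finite, because the general fibre is a linear space by biduality. The kernel of the differential of this projection is the kernel of the Hessian of $\Pi\cap U$ at $x$. Therefore the hyperplanes tangent at infinitely many points, and by generic smoothness those with a Hessian of corank at least 2, form a set of dimension at most $N-3$. A general net avoids this set.

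If $-K_X$ is very ample we take $U=X$. It is not covered by lines, since a free rational curve has anticanonical degree at least 2. The members of a general net then have isolated singularities of corank at most one, that is, of type $A_n$.

In case (a), let $X\to W$ be the double cover and take for $U$ its branch surface, which is of general type. Let $\Pi$ be a hyperplane of a general net, and let $S\subset X$ be its preimage. Away from the ramification, $S$ can only have nodes, lying over the vertex of a quadric cone. Near $y\in U$, choose coordinates $(u,v,z)$ on $W$ with $U=\{z=0\}$, and let $s$ be an equation of $\Pi$. Then $S$ is given by $s(u,v,t^2)=0$. It is singular over $y$ exactly when $\Pi\cap U$ is singular at $y$, and its Hessian is the direct sum of the Hessian of $\Pi\cap U$ with the scalar $2\,\partial s/\partial z$. So the singularities of $S$ are isolated, and they have corank at most one unless $W$ is a quadric, $\Pi$ is tangent to $W$ at $y$, and the second fundamental form $\Sym^2T_W\to\OO_W(2)$ is degenerate on $T_yU$.

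A general net avoids these last hyperplanes, provided that the form is nondegenerate on $T_yU$ for general $y$. If this failed, its restriction to $T_U$ would have rank one everywhere. It would then define a quotient line bundle of $T_U$ with square $\OO_U(2)$, which is $\OO_U(1)$ because $U$ is simply connected. But $H^0(\Omega^1_U(1))=0$, by the conormal and Euler sequences of the complete intersection $U$.

Finally, every $S\in|-K_X|$ is connected and has $\omega_S\simeq\OO_S$ and $H^1(\OO_S)=0$.
\end{proof}

For $X$ as in Lemma \ref{lem:k3}, Lemma \ref{lem:dim} allows us to apply Theorem \ref{thm:net} with $A=-K_X$. Hence $C$ is connected to a cycle having a component in a member $S$ of a general net. If this cycle is not integral, then $C$ breaks. If it is integral, we apply Lemma \ref{lem:surfaces} to its strict transform on the minimal resolution of $S$. This proves $(*)$ for such $X$.

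\subsection{The remaining families}

Case (b) is covered by the following more precise statement.

\begin{lemma}\label{lem:index2}
Every cycle on $X=V_k$ is connected to a sum of lines.
\end{lemma}

\begin{proof}
A general $S\in|H|$ is a del Pezzo surface of degree $k\le5$, so it has a conic bundle structure. An integral curve of degree $d$ moves in a family of dimension at least $2d>d$. By Lemma \ref{lem:pencil}, it breaks or is connected to a curve in $S$. By \cite[Corollary 3.3]{BP}, the monoid of effective classes on $S$ is generated by the $(-1)$-curves, together with $-K_S$ when $k=1$. Each of these classes contains a line, and we conclude by induction on $d$.
\end{proof}

In case (d), the action of $\C^*$ on $\p1$ connects any cycle to a sum of curves of the form $\p1\times\{x\}$ and of curves contained in the two fixed del Pezzo surfaces. Lemma \ref{lem:surfaces} applies to the latter.

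In case (c), $X$ has Picard rank two and carries a fibration $X\to\p1$ in del Pezzo surfaces of degree 1 or 2. Let $F$ be the class of a fibre. All fibres are normal: each one is a hyperplane section of $V_1$ or $V_2$, or a double plane branched along a quartic, and a curve of singular points on it would contain a singular point of $V_1$, $V_2$ or of the $(2,4)$ divisor. By \cite{HW}, a fibre is thus either the anticanonical model of a weak del Pezzo surface or a cone over an elliptic curve. On a cone, the action of $\C^*$ connects any curve to a sum of rulings and copies of the section at infinity, and this section is linearly equivalent to a sum of rulings. Together with Lemma \ref{lem:surfaces}, this proves $(*)$ when $F\cdot C=0$.

Suppose that $F\cdot C>0$. The class $-K_X-F$ is the pullback of $\OO_{\p2}(1)$ or of $H$. A general member $S$ of it is a smooth rational surface with $-K_S=F|_S$. The fibres of $S\to\p1$ are irreducible. For $V_1$ this holds because they have degree one. In the other two cases they are double covers of lines, and the lines on which one of the branch quartics restricts to a square form a family of dimension at most one, which a general $S$ avoids.

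Hence $S$ is the blow-up of $\p2$ at nine distinct points, no three of them collinear. The pencils of lines through one point and of conics through four points are conic bundles whose classes span $\Pic(S)_\Q$. The effective cone of $X$ is spanned by $F$ and by a divisor $D$, which is the pullback of a line or the exceptional divisor. As $D|_S$ is effective and nonzero, one of these conic bundles has a fibre $\Gamma$ with $D\cdot\Gamma>0$, and also $F\cdot\Gamma=2$. Since $-K_X\cdot C>S\cdot C$, Lemmas \ref{lem:dim} and \ref{lem:pencil} show that $C$ breaks or is connected to a curve in $S$, to which Lemma \ref{lem:surfaces} applies.

Property $(*)$ now holds in every case, and Theorem \ref{thm:rational} follows.

\section{Chow varieties in Picard rank one}\label{sec:chow}

From now on $X$ has Picard rank one. The aim of this section is the following result.

\begin{theorem}\label{thm:chow}
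Let $X$ be a Fano threefold of Picard rank one. For every $d\ge1$, the Chow variety of cycles of degree $d$ on $X$ is connected. In particular, every cycle is connected to a sum of lines.
\end{theorem}

If $X$ is $\p3$ or a quadric, every connected component contains a cycle fixed by a Borel subgroup, and such a cycle is a multiple of the Schubert line. We may therefore assume that $i_X\le2$. Fix a smooth projective family $(X_t)$ over a curve, with $X_0=X$, whose general fibre is general in the deformation family of $X$.

Let $\calr_d(X)$ be the open subset of $\Mbar_{0,0}(X,d)$ consisting of the maps $\p1\to X$ which are birational onto their image. We use the following consequence of \cite[Theorems 1.5, 1.8 and 1.9]{BJ}, which builds on \cite{LT,BLRT}. Lines exist by a theorem of Shokurov, see \cite{IP}.

\begin{theorem}[Burke--Jovinelly]\label{thm:BJ}
Let $X$ be general in its deformation family, of Picard rank one and index $i_X\le2$.
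\begin{enumerate}
\item The space of lines $\calr_1(X)=\Mbar_{0,0}(X,1)$ is irreducible.
\item If $i_X=1$ and $d\ge2$, then $\calr_d(X)$ is nonempty and free curves are dense in it. It is irreducible if $d\ge3$, or if $d=2$ and $-K_X$ is very ample.
\end{enumerate}
\end{theorem}

The next lemma allows us to pass from general to arbitrary threefolds.

\begin{lemma}\label{lem:deform}
If a rational curve $C\subset X$ does not break, then its normalization deforms to $X_t$ for all $t$ near $0$. In particular, this holds for lines.
\end{lemma}

\begin{proof}
Let $e:=-K_X\cdot C$. The relative space of stable maps has dimension at least $e+1$ at $C$. It is thus enough to show that every component $M$ of the space of maps to $X$ passing through $C$ has dimension at most $e$.

If the curves of $M$ cover $X$, the general one is free and $\dim M=e$. Otherwise they sweep out a surface. Since they do not break, only finitely many of them pass through two given points, by bend and break \cite[II.5]{Ko}. Hence $\dim M\le2$.

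It remains to exclude the case $e=1$ and $\dim M=2$. The anticanonical image of $X$ would then contain a surface with a 2-dimensional family of lines, that is, a plane. This is impossible for a smooth quadric, and also when $-K_X$ is very ample, because degrees of surfaces in $X$ are divisible by $H^3\ge4$. For a double cover of $\p3$, the branch sextic would restrict to a square on every line of the plane. But plane sections of a smooth surface are reduced.
\end{proof}

\begin{proposition}\label{prop:lines}
Any two lines on $X$ are connected.
\end{proposition}

\begin{proof}
If $\Mbar_{0,0}(X,1)$ were disconnected, then by properness and Lemma \ref{lem:deform} so would be $\Mbar_{0,0}(X_t,1)$ for $t$ near $0$. This contradicts Theorem \ref{thm:BJ}.
\end{proof}

\begin{proposition}\label{prop:break}
If $i_X=1$, then every rational curve of degree $d\ge2$ on $X$ breaks.
\end{proposition}

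\begin{proof}
Suppose that a connected component of $\Chow(X)$ consists of integral cycles and contains a rational curve. By properness of the relative Chow variety, over a small disc it extends to an open and closed subset which consists of integral cycles. By Lemma \ref{lem:deform}, this subset contains rational curves on $X_t$. We may therefore assume that $X$ is general. Since double covers of quadrics deform to quartics, either $-K_X$ is very ample or $X$ is a double cover of $\p3$.

\emph{Degree 2, with $-K_X$ very ample.} By \cite{IS}, $X$ contains two distinct lines which meet. On the other hand, not all pairs of lines meet. Otherwise the lines would be coplanar or concurrent, and would sweep out a plane or a cone inside a $\p3$. A surface in $X$ lies in at most one hyperplane, so $X$ would be a quartic with a conical hyperplane section, and a general quartic has none. As $\calr_1(X)$ is an irreducible curve, the pairs of distinct incident lines form a family of dimension at most one. The space of stable maps has dimension at least 2 at such a pair, so the pair lies in the closure of $\calr_2(X)$. We conclude by the irreducibility of $\calr_2(X)$.

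\emph{Degree 2, on a double cover $\varphi:X\to\p3$.} Let $f$ be the equation of the branch sextic. Lines on $X$ are the pairs $(L,s)$, with $L\subset\p3$ a line and $s\in H^0(\OO_L(3))$ such that $s^2=f|_L$. A general sextic contains no lines, so $\calr_1(X)$ is a connected unramified double cover of the curve formed by these lines $L$. If the lines $L$ were pairwise disjoint, the surface they sweep out would be homeomorphic to a $\p1$-bundle over that curve. This is impossible, since surfaces in $\p3$ are simply connected. Hence two of the lines $L$ meet, and they lift to two incident lines on $X$.

A rational curve of degree 2 on $X$ either maps isomorphically onto a conic $\Gamma$, or is the preimage of a line $L$ on which $f$ has exactly two roots of odd multiplicity. It thus comes from the fibre over $f$ of one of the varieties
\begin{align*}
\cali&:=\{(\Gamma,s,f)\mid\Gamma\text{ a reduced conic},\ s\in H^0(\OO_\Gamma(3)),\ f|_\Gamma=s^2\},\\
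\calj&:=\{(L,u,q,f)\mid L\text{ a line},\ u,q\in H^0(\OO_L(2)),\ f|_L=u^2q\}.
\end{align*}
Both are towers of affine bundles over irreducible varieties, hence irreducible. Let $\cali_1\subset\cali$ be the locus where $\Gamma$ is reducible, and $\calj_1\subset\calj$ the locus where $q$ is a square. They give non integral cycles, and by the previous paragraph both dominate the space of sextics. The irreducible components of a general fibre of $\cali$ are permuted transitively by monodromy, so each of them meets $\cali_1$. The same holds for $\calj$ and $\calj_1$. Hence the curve breaks.

\emph{Degree $d\ge3$.} The lines sweep out an ample divisor, and the points lying on infinitely many lines form a subset of codimension at least 2. A general free curve $C\in\calr_{d-1}(X)$ avoids this subset \cite[II.3.7]{Ko}, so it meets a finite and nonzero number of lines. Let $\ell$ be one of them. Near the stable map $C\cup\ell$, the maps with reducible domain form a family of dimension $d-1$, while the space of stable maps has dimension at least $d$. Thus $C\cup\ell$ lies in the closure of $\calr_d(X)$, which is irreducible.
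\end{proof}

By Theorem \ref{thm:rational}, Proposition \ref{prop:break} and induction on the degree, every cycle is connected to a sum of lines when $i_X=1$. For $i_X=2$ this is Lemma \ref{lem:index2}. In view of Proposition \ref{prop:lines}, Theorem \ref{thm:chow} follows.

\section{The moduli space $\calt_X(d)$}\label{sec:sheaves}

Set $q_X:=\lfloor i_X/2\rfloor$. Following \cite{CJ}, a \emph{rank 0 instanton sheaf} is a pure 1-dimensional sheaf $T$ on $X$ with $H^0(T(-q_X))=H^1(T(-q_X))=0$. Such a sheaf is semistable, with Hilbert polynomial $d(t+q_X)$ for some $d\ge1$. We denote by $\calt_X(d)$ the projective moduli space of semistable sheaves with this Hilbert polynomial, and by $\calz_X(d)\subset\calt_X(d)$ the open subset of rank 0 instanton sheaves. We will prove the following.

\begin{theorem}\label{thm:sheaves}
Let $X$ be a Fano threefold of Picard rank one, and let $d\ge1$.
\begin{enumerate}
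\item The moduli space $\calt_X(d)$ is connected.
\item A single connected component of $\calz_X(d)$ contains all rank 0 instanton sheaves which are direct images of vector bundles under finite maps from smooth, possibly disconnected, curves.
\end{enumerate}
\end{theorem}

To simplify the notation we twist all sheaves by $\OO_X(-q_X)$. Then $\calt_X(d)$ parametrizes semistable sheaves of multiplicity $d$ with $\chi=0$, and $\calz_X(d)$ parametrizes the \emph{acyclic} ones, that is, those without cohomology.

\subsection{Lifting deformations of cycles}

A \emph{standard sheaf} on a cycle $\gamma=C_1+\dots+C_k$, where repetitions are allowed, is a sheaf $\bigoplus\nu_{i*}L_i$. Here $\nu_i$ is the normalization of $C_i$ and $L_i$ is an acyclic line bundle. On a smooth curve of genus $g$, the acyclic line bundles form a dense open subset of $\Pic^{g-1}$. Hence the standard sheaves on $\gamma$ lie in one connected component of $\calz_X(d)$, which we denote by $\calz(\gamma)$.

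\begin{lemma}\label{lem:direct}
Let $f:D\to X$ be a finite map from a smooth projective curve, let $V$ be an acyclic vector bundle on $D$, and let $\gamma$ be the cycle of $f_*V$. Then $f_*V\in\calz(\gamma)$.
\end{lemma}

\begin{proof}
We may assume that $D$ is connected. After pushing $V$ forward, we may also assume that $D$ is the normalization of its image. The stack of vector bundles of given rank and degree on $D$ is irreducible. Hence so is its open substack of acyclic bundles, which contains the sums of acyclic line bundles.
\end{proof}

\begin{lemma}\label{lem:lift}
If $\gamma$ and $\gamma'$ are connected, then $\calz(\gamma)=\calz(\gamma')$.
\end{lemma}

\begin{proof}
It suffices to show that $\calz(\gamma_t)=\calz(\gamma_0)$ for general $t$, whenever $(\gamma_t)$ is a family of cycles over a smooth pointed curve $(\Delta,0)$. After a base change we can treat the components of $\gamma_t$ separately, so we assume that $\gamma_t$ is integral for general $t$.

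By semistable reduction, after a further base change there is a flat family of curves $\calc\to\Delta$ with a morphism $f:\calc\to X\times\Delta$ having the following properties. For general $t$, the map $f_t$ is the normalization of $\gamma_t$. The curve $\calc_0$ is nodal with smooth components $D_1,\dots,D_m$, and $f_{0*}[\calc_0]=\gamma_0$.

Choose a line bundle $L$ on $\calc_0$ such that every
$$ L_j:=L|_{D_j}\big(-D_j\cap(D_1\cup\dots\cup D_{j-1})\big) $$
is acyclic. Then $L$ is an iterated extension of the $L_j$. If $f_0$ contracts $D_j$, we have $Rf_{0*}L_j=0$. Thus $Rf_{0*}L$ is a sheaf, and it is an iterated extension of the acyclic sheaves $f_{0*}L_j$ with $D_j$ not contracted. It is S-equivalent to their direct sum, so it lies in $\calz(\gamma_0)$ by Lemma \ref{lem:direct}.

Line bundles on curves are unobstructed, so $L$ extends to a line bundle $\call$ on $\calc$ after an \'etale base change. The derived restriction of $Rf_*\call$ to $X\times\{0\}$ is a sheaf. Hence $Rf_*\call$ is a flat family of sheaves near $0$. By semicontinuity its general member is acyclic, so it is a standard sheaf on $\gamma_t$.
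\end{proof}

Part (2) of Theorem \ref{thm:sheaves} follows from these two lemmas and Theorem \ref{thm:chow}.

\subsection{Elementary transformations}

Sheaves on non reduced curves need not be of the form just considered. We reach them by elementary transformations at points, which were also used in the study of $\calt_{\p3}(d)$ in \cite{JMT}.

Let $T$ be a pure 1-dimensional sheaf. A \emph{move} replaces $T$ by a pure sheaf $T''$ such that $T\supset T'\subset T''$, both inclusions having colength one.

\begin{lemma}\label{lem:move}
Let $T\in\calt_X(d)$ be stable. Every sheaf obtained from $T$ by one move is semistable, and lies in the connected component of $\calt_X(d)$ containing $T$.
\end{lemma}

\begin{proof}
Let $N\subset T''$ be a subsheaf of multiplicity strictly between $0$ and $d$. Stability of $T$ gives $\chi(N\cap T')\le-1$, so $\chi(N)\le0$. Hence $T''$ is semistable.

Now fix $T'$. The duality $T\mapsto T^{\rm D}:=\mathcal{E}xt^2(T,\omega_X)$ is an involution on pure 1-dimensional sheaves, and it is compatible with flat families. It identifies the possible sheaves $T''$ with the subsheaves of colength one of $(T')^{\rm D}$. These are parametrized by $\mathbb{P}((T')^{\rm D})$, which maps properly onto the support of $T$ with projective spaces as fibres. The support of a stable sheaf is connected. So the sheaves $T''$ form a connected family, and $T$ is one of them.
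\end{proof}

\begin{lemma}\label{lem:stable}
If a connected component $\calk$ of $\calt_X(d)$ consists of stable sheaves, then it contains a standard sheaf.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:move}, $\calk$ is closed under moves. Let $T\in\calk$, and let $M\supset T$ be the sheaf of rational sections of $T$. Call \emph{lattice} a coherent subsheaf of $M$ which agrees with $M$ at the generic points of the support.

We claim that every lattice $T^*$ with $\chi(T^*)=0$ belongs to $\calk$. The sheaf $T\cap T^*$ has the same finite colength $c$ in $T$ and in $T^*$. If $c>0$, choose $T'\subset T$ of colength one containing $T\cap T^*$, and choose $N\subset T^*$ containing $T\cap T^*$ with colength one. Then $T'':=T'+N$ is obtained from $T$ by a move, and $T''\cap T^*$ has colength less than $c$. The claim follows by induction on $c$.

Suppose that the cycle of $T$ is not integral. Then $T$ has a saturated subsheaf $T_1$ of multiplicity strictly between $0$ and $d$. Set $c:=-\chi(T_1)>0$. Inside the sheaf of rational sections of $T_1$, choose $T_1^+\supset T_1$ with quotient of length $c$. Then $(T+T_1^+)/T_1^+\simeq T/T_1$. Let $T^*\subset T+T_1^+$ be the preimage of a subsheaf of colength $c$ of $T/T_1$. We have $\chi(T^*)=\chi(T_1^+)=0$, so $T^*$ lies in $\calk$ and is not stable, a contradiction.

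Therefore $T$ has rank one on an integral curve $C$. Every standard sheaf on $C$ is then isomorphic to a lattice, and so belongs to $\calk$.
\end{proof}

We finally prove part (1) of Theorem \ref{thm:sheaves}, by induction on $d$. By part (2), it is enough to show that every connected component $\calk$ of $\calt_X(d)$ contains a standard sheaf. If $\calk$ consists of stable sheaves, this is Lemma \ref{lem:stable}. Otherwise $\calk$ meets the image of a direct sum morphism
$$ \calt_X(d_1)\times\calt_X(d_2)\longrightarrow\calt_X(d),\qquad d_1+d_2=d,\quad d_1,d_2\ge1. $$
This image is connected by induction, and it contains standard sheaves. The proof of Theorem \ref{thm:sheaves} is now complete.

\begin{remark}\label{rem:rank2}
Let $E$ be a non locally free rank 2 instanton sheaf. By \cite[Section 4.2]{CJ}, $E^{\vee\vee}/E$ is a rank 0 instanton sheaf. Theorem \ref{thm:sheaves} therefore deforms it, through semistable sheaves, to a direct sum of rank 0 instanton sheaves supported on lines. To deform $E$ itself one would have to keep these sheaves acyclic, and to keep them quotients of a rank 2 bundle. Our deformations may pass through cycles with components of high multiplicity, where we do not control either condition.
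\end{remark}

\end{document}
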